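\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\e}{\mathrm e}
\newcommand{\Gr}{\mathrm G}
\newcommand{\FC}{\mathrm F}
\newcommand{\R}{\mathcal R}

\begin{document}

\title[A short proof of a theorem on quasi-socle ideals]
{A short proof of the Goto--Matsuoka--Takahashi theorem on quasi-socle ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a parameter ideal in a Gorenstein local ring $(A,\m)$ of positive
dimension and multiplicity at least three, and let $I=Q:\m^2$. Goto, Matsuoka,
and Takahashi proved that $\m^2I=\m^2Q$, that $I^3=QI^2$, and that the
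associated graded ring and the fiber cone of $I$ are Cohen--Macaulay. We give a
short proof, based on the fact that, modulo any parameter ideal, the socle lies
in the square of the maximal ideal.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the following result of S. Goto, N. Matsuoka,
and R. Takahashi.

\begin{thm}[{\cite[Theorem 1.1]{GMT}}]\label{main}
Let $(A,\m)$ be a Gorenstein local ring of dimension $d>0$ and multiplicity
$\e^0_\m(A)\ge3$. Let $Q$ be any parameter ideal in $A$ and put $I=Q:\m^2$.
Then
\begin{enumerate}
\item[{\rm(1)}] $\m^2I=\m^2Q$ and $I^3=QI^2$;
\item[{\rm(2)}] $\Gr(I)$ and $\FC(I)$ are Cohen--Macaulay.
\end{enumerate}
If $d\ge3$, then $\R(I)$ is Cohen--Macaulay as well.
\end{thm}

\noindent
In the statement, with $T$ an indeterminate,
$$\R(I)=A[IT],\qquad \Gr(I)=\R(I)/I\R(I),\qquad \FC(I)=\R(I)/\m\R(I)$$
are the Rees algebra, the associated graded ring, and the fiber cone of $I$.

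The model for Theorem \ref{main} is the equality $(Q:\m)^2=Q(Q:\m)$ in
non-regular Cohen--Macaulay local rings, which came out of the work of A. Corso,
C. Polini, and W. V. Vasconcelos on linkage \cite{CP,CPV}. In answering a
conjecture of Polini and B. Ulrich \cite{PU}, H.-J. Wang \cite{W} extended this
equality to $Q:\m^q$ when $d\ge2$ and $Q\subseteq\m^q$. Later work deals with
numerical semigroup rings \cite{GKM}, rings with Gorenstein tangent cone
\cite{GKMP}, regular rings \cite{CGHPU}, and higher colons of parameter ideals
contained in $\m^2$ when $d\ge2$ \cite{WY,As}. These results do not contain
Theorem \ref{main}, and the original proof is the only one we know that covers
the whole statement.

That proof distinguishes two cases, according to the embedding dimension $n$ of
$A/Q$. For $n>1$, it constructs dual bases in $A/Q$, characterizes the integral
dependence of $I$ on $Q$ by the number of generators of $I$, and excludes the
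non-integral case by a further case analysis \cite[Theorem 2.7]{GMT}. For $n=1$,
it presents the completion of $A$ as a hypersurface.

We need none of these steps. Our starting point is to use the hypothesis on
parameter ideals \emph{other than} $Q$, in the form
\begin{equation}\label{S}
\q:\m\subseteq\q+\m^2\quad\text{for every parameter ideal $\q$ in $A$.}\tag{S}
\end{equation}
Suppose that $d=1$, $Q=(a)$, and $y\in I$. If $x,x'\in\m$ are non-zerodivisors,
then $c=xx'y/a$ lies in the socle both modulo $x$ and modulo $x'$. When $x$ and
$x'$ are linearly independent in $\m/\m^2$, condition \eqref{S} therefore forces
$c\in\m^2$. This yields $\m^2I=\m^2Q$ in dimension one, and the general case
follows by looking at one-dimensional quotients of $A$. The argument works in
every Cohen--Macaulay local ring satisfying \eqref{S}, whatever its residue
field.

Several ingredients are taken from earlier work. Reduction to dimension one is
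used for integral dependence in \cite[Theorem 2.7]{GMT}. The comparison of
coefficients in Lemma \ref{coeff} is a standard device, used in
\cite[Corollary 2.3]{GMT} and in the proof of \cite[Theorem 2.1]{GKM}. The plan
of deducing assertion (2) from $Q\cap I^2=QI$, $I^3=QI^2$, and $\m I^2=\m QI$,
and the use of the simple socle of $A/Q$ along the way, come from
\cite[Theorem 3.1]{GMT}. Here a single argument replaces the two dual basis
computations made there. The passage from $\Gr(I)$ to $\FC(I)$ is an instance of
a criterion of T. Cortadellas and S. Zarzuela \cite{CZ}, and we include its
proof. Beyond textbook facts, we rely only on the criteria of Valabrega--Valla
and Goto--Shimoda, which the original proof also needs.

Section 2 derives $\m^2I=\m^2Q$ from \eqref{S}, and Section 3 completes the
proof of Theorem \ref{main}. Section 4, which is not needed for the proof,
illustrates the method with two examples.

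Throughout, $(A,\m)$ is a Cohen--Macaulay local ring of dimension $d>0$, $Q$ is
a parameter ideal in $A$, and $I=Q:\m^2$. Length is denoted by $\ell_A$.

\section{Preliminaries}

The assumption on the multiplicity enters only through the next lemma.

\begin{lem}\label{socle}
Suppose that $A$ is Gorenstein and $\e^0_\m(A)\ge3$. Then no parameter ideal
contains $\m^2$, and $A$ satisfies \eqref{S}.
\end{lem}

\begin{proof}
Let $\q$ be a parameter ideal. The socle of $A/\q$ has length one, so it lies in
every non-zero ideal of $A/\q$. If $\m^2\subseteq\q$, then $\m/\q$ is contained
in the socle, and $\e^0_\m(A)\le\e^0_\q(A)=\ell_A(A/\q)\le2$, a contradiction.
Hence $(\q+\m^2)/\q$ is non-zero and contains the socle $(\q:\m)/\q$.
\end{proof}

We first treat dimension one.

\begin{prop}\label{one}
If $d=1$ and $A$ satisfies \eqref{S}, then $\m^2I=\m^2Q$.
\end{prop}

\begin{proof}
Write $Q=(a)$. Let $x,x'\in\m$ be non-zerodivisors which are linearly
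independent in $\m/\m^2$. Given $y\in I$, write $xx'y=ac$ with $c\in A$. Then
$ac\,\m=x(x'y\,\m)\subseteq(ax)$, so $c\in(x):\m$. By symmetry $c\in(x'):\m$,
and \eqref{S} gives
$$c\in[(x)+\m^2]\cap[(x')+\m^2]=\m^2.$$
Thus $xx'I\subseteq\m^2Q$.

It remains to see that such products $xx'$ generate $\m^2$. Let $x_1,\dots,x_v$
generate $\m$ minimally. We have $v\ge2$, since otherwise \eqref{S} would fail
for $\q=\m$. Hence $\m^2$ is generated by the products $x_ix_j$ and
$x_i(x_i+x_j)$ with $i\ne j$, whose two factors are independent in $\m/\m^2$. By
Nakayama's lemma we may change each factor modulo $\m^2$, and in this way we can
make it a non-zerodivisor. Indeed, for $x\in\m$, each of the finitely many
associated primes of $A$ contains $x+a^n$ for at most one $n\ge2$, because two
such elements differ by a unit times a power of $a$.
\end{proof}

The restriction on the dimension is removed as follows.

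\begin{thm}\label{key}
If $A$ satisfies \eqref{S}, then $\m^2I=\m^2Q$.
\end{thm}

\begin{proof}
Suppose that $Q=(a)+L$, where $L$ is generated by $d-1$ elements. Then $A/L$ is
a one-dimensional Cohen--Macaulay ring in which $a$ is a non-zerodivisor. It
satisfies \eqref{S}, since its parameter ideals pull back to parameter ideals in
$A$. Proposition \ref{one} gives $\m^2I\subseteq a\m^2+L$. Cancelling $a$ in
$A/L$, we obtain for $c\in A$ that
\begin{equation}\label{test}
ac\in\m^2I+L\quad\Longrightarrow\quad c\in\m^2+L.\tag{$*$}
\end{equation}

Lifting a basis of $Q/\m Q$ which extends a basis of the kernel of
$Q/\m Q\to\m/\m^2$, we write $Q=(a_1,\dots,a_d)$ with $a_1,\dots,a_r$ linearly
independent in $\m/\m^2$ and $a_{r+1},\dots,a_d\in\m^2$. Let $f\in\m^2I$. As
$f\in Q$, we can write $f=\sum_ia_ic_i$. By \eqref{test} we have
$c_i\in\m^2+(a_j\mid j\ne i)$ for every $i$. So, after subtracting from $f$ an
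element of $\m^2Q\subseteq\m^2I$, we may assume that
$$f=\sum_{1\le i<j\le r}c_{ij}a_ia_j\qquad(c_{ij}\in A).$$
Fix $i<j\le r$, and take $a=a_i$ and $L=(a_j-a_i)+(a_h\mid h\ne i,j)$. Then
$f\equiv c_{ij}a_i^2$ modulo $L$, so $c_{ij}a_i\in\m^2+L$ by \eqref{test}. By
the choice of the generators $a_i\notin\m^2+L$, whence $c_{ij}\in\m$. Therefore
$f\in\m Q^2\subseteq\m^2Q$.
\end{proof}

\section{Proof of Theorem 1.1}

In this section $A$ is Gorenstein with $\e^0_\m(A)\ge3$, and
$Q=(a_1,\dots,a_d)$. By Lemma \ref{socle} we have $I\subseteq\m$ and $Q\ne\m$.
Theorem \ref{key} applies, and by induction it gives $\m^2I^n=\m^2Q^n$ for all
$n\ge1$. To treat $\Gr(I)$ and $\FC(I)$ together, we let $J$ denote either of
the ideals $I$ and $\m$.

\begin{lem}\label{coeff}
We have
\begin{enumerate}
\item[{\rm(1)}] $Q^n\cap JI^n=JQ^n$ for all $n\ge1$;
\item[{\rm(2)}] $\m I^2\subseteq(Q:\m)Q$.
\end{enumerate}
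\end{lem}

\begin{proof}
Let $\fa\supseteq Q$ and $\fb$ be ideals. Since $Q$ is generated by a regular
sequence, $Q^n/Q^{n+1}$ is free over $A/Q$, and so $Q^n/\fa Q^n$ is free over
$A/\fa$. Consequently
$$f\in Q^n\ \text{ and }\ \fb f\subseteq\fa Q^n
\quad\Longrightarrow\quad f\in(\fa:\fb)Q^n.$$

(1) The inclusion $\supseteq$ is clear. For $J=I$, take $\fa=Q$ and $\fb=\m^2$,
and use $\m^2I^{n+1}\subseteq Q^{n+1}$. For $J=\m$, take $\fa=Q+\m^2$ and
$\fb=\m$, and use $\m^2I^n=\m^2Q^n$. Here $\fa:\fb\subseteq\m$, because
$Q+\m^2\ne\m$ by Nakayama's lemma.

(2) Take $n=1$, $\fa=Q$, and $\fb=\m$, and use
$\m I^2\subseteq\m^2I\subseteq Q$ and $\m^2I^2\subseteq Q^2$.
\end{proof}

\begin{prop}\label{red}
We have $JI^2=JQI$, and $Q\cap JI^{n+1}=JQI^n$ for all $n\ge0$.
\end{prop}

\begin{proof}
If $JI\subseteq Q$, then $JI=JQ$ by Lemma \ref{coeff} (1), so $JI^2=JQI$.
Otherwise $Q:\m\subseteq Q+JI$, since $A/Q$ has simple socle. Then Lemma
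\ref{coeff} (2) gives $JI^2\subseteq\m I^2\subseteq Q^2+JQI$, and Lemma
\ref{coeff} (1) gives
$$JI^2=(Q^2\cap JI^2)+JQI=JQ^2+JQI=JQI.$$
The second assertion follows from the first when $n\ge1$, and from Lemma
\ref{coeff} (1) when $n=0$.
\end{proof}

We recall two classical criteria. They hold for any $\m$-primary ideal $I$
containing a parameter ideal $Q=(a_1,\dots,a_d)$ in a Cohen--Macaulay local ring
of dimension $d>0$.
\begin{itemize}
\item (Valabrega--Valla \cite{VV}) If $Q\cap I^{n+1}=QI^n$ for all $n\ge0$, then
$a_1T,\dots,a_dT$ is a regular sequence on $\Gr(I)$.
\item (Goto--Shimoda \cite[Theorem (1.1), Remark (3.10)]{GS}) If $\Gr(I)$ is
Cohen--Macaulay and its $a$-invariant is negative, then $\R(I)$ is
Cohen--Macaulay.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
We have seen that $\m^2I=\m^2Q$, and Proposition \ref{red} with $J=I$ gives
$I^3=QI^2$. This proves (1).

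Put $G=\Gr(I)$, $F=\FC(I)$, and $\mathbf f=a_1T,\dots,a_dT$. By (1), the rings
$G/\mathbf fG$ and $F/\mathbf fF$ vanish in degrees greater than $2$, so they
have finite length. For (2) it is thus enough to show that $\mathbf f$ is
regular on $G$ and on $F$. For $G$, this follows from Proposition \ref{red} with
$J=I$ and the Valabrega--Valla criterion.

A homogeneous relation on $\mathbf f$ in $F$ is given by elements
$c_1,\dots,c_d\in I^n$ with
$$\sum_ia_ic_i\in Q\cap\m I^{n+1}=Q\,\m I^n,$$
where the equality is Proposition \ref{red} with $J=\m$. Changing the $c_i$
modulo $\m I^n$, we may assume that $\sum_ia_ic_i=0$. The relation therefore
lifts to $G$, where it is a combination of Koszul relations. Hence the Koszul
homology $\mathrm H_1(\mathbf f;F)$ vanishes. As $\mathbf f$ consists of forms
of positive degree, it is regular on $F$. This proves (2).

Finally, the $a$-invariant of $G$ is
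$\mathrm a(G)=\mathrm a(G/\mathbf fG)-d\le2-d$. If $d\ge3$, then $\R(I)$ is
Cohen--Macaulay by the Goto--Shimoda criterion.
\end{proof}

\section{Examples}

Let $k$ be a field. We write $x,y,z$ for the images of the variables $X,Y,Z$.
The first example explains why the differences $a_j-a_i$ appear in the proof of
Theorem \ref{key}.

\begin{ex}
Let $A=k[[X,Y,Z]]/(XY-Z^3)$ and $Q=(x,y)$. Then $A/(x)$ and $A/(y)$ satisfy
\eqref{S}, but $\m^2I\ne\m^2Q$.
\end{ex}

\begin{proof}
Both quotients are Gorenstein of multiplicity $3$, so Lemma \ref{socle} applies
to them. Since $A/Q\cong k[[Z]]/(Z^3)$, we have $I=\m$ and $z^3\in\m^2I$. The
map $A\to k[[t]]$ given by $x,y\mapsto t^3$ and $z\mapsto t^2$, which factors
through $A/(y-x)$, sends $z^3$ to $t^6$ and $\m^2Q$ into $(t^7)$.
\end{proof}

The second example shows that Theorem \ref{key} reaches beyond Gorenstein rings.

\begin{ex}
The ring $A=k[[X,Y,Z]]/(X,Y)^3$ is Cohen--Macaulay of dimension one and type
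three, and it satisfies \eqref{S}. Hence $\m^2(Q:\m^2)=\m^2Q$ for all its
parameter ideals $Q$.
\end{ex}

\begin{proof}
Put $\p=(x,y)$. The ring $A$ is finite and free over $k[[z]]$, and
$(z):\m=(z)+\p^2$, which gives the first assertion. Let $a$ be a parameter and
$c\in(a):\m$, and write $cz=ab$. Then $ab\,\m\subseteq(az)$, so
$b\in(z)+\p^2$. Because $\m\p^2=z\p^2$, we get $cz\in z[(a)+\p^2]$, and thus
$c\in(a)+\m^2$.
\end{proof}

\end{document}
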